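\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\newcommand{\qs}{Q_{\rm sat}}
\newcommand{\qsa}{Q_{\rm sat,A}}
\newcommand{\ab}{\bar\alpha_s}
\newcommand{\E}{{\rm E}}

\title{Relating the nuclear and the energy dependence of the saturation scale through gluon lifetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nuclear geometric scaling has been described by a saturation scale $\qsa^2\propto x^{-\lambda}A^\alpha$ with a fitted $\alpha\simeq4/9$. Fixed-coupling Balitsky-Kovchegov evolution only returns the value $1/3$ put into its initial condition. Here, we extend the evolution to gluons whose lifetime is shorter than the nuclear thickness. For the resulting non-linear equation we prove that, at fixed small $x$ and large $A$, $3\alpha=\min_\gamma[1+\omega(\gamma)]/\gamma-\min_\gamma\omega(\gamma)/\gamma$, where $\omega$ is the BFKL eigenvalue. We also obtain the logarithmic corrections, uniformly in $A$ and $x$, and bounds valid at finite $A$. The exponent exceeds $1/3$ for every coupling. It is the same for a wide class of multiple scattering terms, and impact parameter dependence does not change it. Fixing the coupling by $\lambda=0.288$ leaves no free parameter and gives $\alpha=0.445$.
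\end{abstract}
\maketitle

\noindent 1. Small-$x$ lepton-proton data scale in $Q^2/\qs^2$~\cite{SGK}, with $\qs^2\propto x^{-\lambda}$ and $\lambda=0.288$~\cite{GBW}. Armesto, Salgado and Wiedemann~\cite{ASW} found that the nuclear cross sections $\sigma^{\gamma^*A}/\pi R_A^2$ follow the same curve if
\begin{equation}
 \qsa^2\propto x^{-\lambda}\left(\frac{A}{\pi R_A^2}\right)^{1/\delta},
 \qquad \delta=0.79\pm0.02\,.
 \label{asw}
\end{equation}
They summarized this as $\alpha=1/(3\delta)\simeq4/9$, used it to describe Au+Au multiplicities, and asked for a dynamical model that produces it. The Balitsky-Kovchegov (BK) equation~\cite{BK} does not. At fixed coupling it preserves an initial $A^{1/3}$, and at running coupling it weakens it~\cite{Mueller03,AAMSW}. We show here that $\delta$ becomes calculable, and smaller than one, when the evolution is started at gluon lifetimes that do not depend on $A$.

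Consider a color dipole of size $r$ crossing nuclear matter of thickness $L\propto A/\pi R_A^2$. In the target rest frame, its gluons have lifetimes $\tau$ between a hadronic time $\tau_0$ and the coherence time $1/(2m_Nx)$. We set
\begin{equation}
 \eta=\ln\frac{\tau}{\tau_0}\,,\quad \ell=\ln\frac{L}{\tau_0}\,,\quad
 Y=\ln\frac{1}{2m_Nx\tau_0}\,,
\end{equation}
and take $0\le\ell\le Y$. A gluon of lifetime $\tau$ sees a layer of thickness $\min(\tau,L)$. Let $N(\eta,r)=1-S=1-e^{-\Omega}$ be the scattering amplitude on this layer of a dipole dressed with all shorter-lived gluons. The photon probes $N(Y,r)$.

A step $d\eta$ has two effects. First, the dipole can split into dipoles of sizes $a_1r$ and $a_2r$, with $a_1=|{\bf z}|$, $a_2=|{\bf e}-{\bf z}|$ and ${\bf e}$ a unit vector. This gives the BK term
\begin{eqnarray}
 B[N]&=&\int d\mu\,\left(N_1+N_2-N_1N_2-N\right),\nonumber\\
 d\mu&=&\frac{\ab}{2\pi}\frac{d^2{\bf z}}{a_1^2a_2^2}\,,
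\end{eqnarray}
where $N_j=N(\eta,a_jr)$ and $\ab=\alpha_sN_c/\pi$. Second, for $\tau<L$ the layer thickens by a factor $1+d\eta$. With strongly ordered lifetimes, the gluons already included are short-lived on the scale of the layer. Successive layers then act independently, and $S\to S^{1+d\eta}$. Hence
\begin{eqnarray}
 \partial_\eta N&=&B[N]+\theta(\ell-\eta)\,f(N)\,,\nonumber\\
 f(N)&=&-(1-N)\ln(1-N)\,.
 \label{evol}
\end{eqnarray}

At $\ab=0$, Eq.~(\ref{evol}) gives the Glauber formula, and for $\eta>\ell$ it is the BK equation. Its linear part says that a weak amplitude is the thickness times a BFKL-evolved dipole-nucleon cross section. This is the known dilute limit of evolution in an extended medium~\cite{Iancu,CMT2}. For $\eta<\ell$, its non-linear terms only approximate those of~\cite{Iancu}, which are non-local in time. We therefore vary them in Sec.~5, where we also restore the impact parameter. Large $N_c$, fixed coupling and lifetime ordering are the physical assumptions behind (\ref{evol}). Its analysis below involves no further approximation.

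\medskip
\noindent 2. For $0<\gamma<1$, the BFKL eigenvalue is
\begin{equation}
 \omega(\gamma)=\int d\mu\,(a_1^{2\gamma}+a_2^{2\gamma}-1)=\ab\chi(\gamma)\,,
\end{equation}
with $\chi=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$. For $\kappa\ge0$ we define
\begin{eqnarray}
 c_\kappa&=&\min_\gamma\frac{\kappa+\omega(\gamma)}{\gamma}\,,\nonumber\\
 m_\kappa(\eta)&=&c_\kappa\eta-\frac{3}{2\gamma_\kappa}\ln(1+\eta)\,,
\end{eqnarray}
where $\gamma_\kappa$ is the minimizer. It solves $\gamma\omega'-\omega=\kappa$, and it increases with $\kappa$ because $\omega''>0$. The familiar values are $\gamma_0=0.6275$ and $c_0=\lambda=4.883\,\ab$.

The input $N(0,r)$ describes a layer of thickness $\tau_0$, so it is the same for all nuclei. We assume that
\begin{equation}
 0\le \frac{\partial\,\Omega(0,r)}{\partial\ln r^2}\le\Omega(0,r)\,,
 \label{input}
\end{equation}
that $N(0,\infty)=1$, and that $N(0,r)\le C(rQ_0)^{2\gamma'}$ for some $\gamma'\in(\gamma_1,1)$. The usual models~\cite{GBW,MV} satisfy these conditions. We define $1/\qs$ as the smallest $r$ with $N(Y,r)=1/2$. Our results are the following.

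(a) Uniformly in $0\le\ell\le Y$,
\begin{equation}
 \ln(\qs^2/Q_0^2)=m_1(\ell)+m_0(Y-\ell)+O(1)\,.
 \label{main}
\end{equation}
Thus for $Y\ge2\ell$, up to a factor bounded above and below by positive constants,
\begin{equation}
 \qs^2\asymp Q_0^2\,\frac{e^{\lambda Y}}{(1+Y)^{3/(2\gamma_0)}}\,
 \frac{(L/\tau_0)^{1/\delta}}{(1+\ell)^{3/(2\gamma_1)}}\,,
 \label{fact}
\end{equation}
where the nuclear exponent is
\begin{equation}
 3\alpha=\frac1\delta=\min_\gamma\frac{1+\omega(\gamma)}{\gamma}
 -\min_\gamma\frac{\omega(\gamma)}{\gamma}\,.
 \label{delta}
\end{equation}

(b) For $Y\to\infty$ at fixed $L$ and fixed $t=r^2Q_0^2e^{m_0(Y)}$, we have $N\to U_0(G(L)\,t)$ with $0<G(L)<\infty$. The function $U_0$ depends neither on $L$ nor on the input. So the energy and nuclear dependences factorize exactly in this limit.

(c) For all $L'>L\ge\tau_0$,
\begin{equation}
 \frac{L'}{L}\le\frac{G(L')}{G(L)}\le\left(\frac{L'}{L}\right)^{1/\gamma_0}.
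 \label{window}
\end{equation}

(d) There is a self-similar input, with a slower fall-off at small $r$ than assumed above, for which (b) holds with $G(L)\propto L^{1/\delta}$ exactly for all $L\ge\tau_0$.

Since $dc_\kappa/d\kappa=1/\gamma_\kappa$, Eq.~(\ref{delta}) can be written as $1/\delta=\int_0^1d\kappa/\gamma_\kappa$. It follows that $\gamma_0<\delta<\gamma_1<1$, and so
\begin{equation}
 \frac13<\alpha<\frac{1}{3\gamma_0}\simeq0.53
\end{equation}
at every coupling. The series $\chi(1-\epsilon)=1/\epsilon+2\sum_{k\ge1}\zeta(2k+1)\epsilon^{2k}$ gives
\begin{equation}
 3\alpha=1+2\sqrt{\ab}-2.88\,\ab+O(\ab^{3/2})\,.
 \label{weak}
\end{equation}
Because of the square root, slow energy growth can accompany a sizable nuclear enhancement.

Both exponents are functions of $\ab$ alone. The value $\lambda=0.288$ corresponds to an effective coupling $\ab=0.0590$. Then $\gamma_1=0.813$, $\chi(\gamma_1)=5.43$ and $c_1=1.624$, so that
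\begin{equation}
 \alpha=0.445\,,\qquad\delta=0.748\,.
 \label{numbers}
\end{equation}
This agrees with the rounded value $4/9$. It differs from the actual fit (\ref{asw}) by 5\%, or two standard errors.

To gauge the dependence on the kernel, one may insert other eigenvalues into (\ref{delta}), again at $\lambda=0.288$. The collinear pole $\omega=\ab/(1-\gamma)$ gives $\alpha=0.47$. The momentum-conserving form $\omega=\ab\chi/(1+\ab\chi)$~\cite{EKL} gives $\ab=0.0723$, $c_1=1.560$ and $\alpha=0.424$, that is, $\delta=0.786$. These two evaluations are indicative and are not covered by the proof.

\medskip
\noindent 3. The proof compares (\ref{evol}) with a random dipole cascade. We work with continuous functions $0\le v\le1$ that vanish at $r=0$ and obey the Lipschitz bound $|r\partial_rv|\le Cr^{2\gamma}$, for some $\gamma\in(1/2,1)$, on bounded intervals of $\eta$. For these, $B[v]$ converges absolutely. To obtain a solution in this class, cut off $d\mu$ at small $a_j$ and smooth $f$ near $N=1$. The Lipschitz constant then grows at most exponentially in $\eta$, uniformly in the cut-offs, so a subsequence converges as they are removed.

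We first need a comparison principle. Let $g(v)$ be $0$, $f(v)$ or $v-v^2$. In each case $g(v)-g(w)\le v-w$ for $v\ge w$. Call $v$ a subsolution if $\partial_\eta v\le B[v]+g(v)$, and $w$ a supersolution if the opposite inequality holds wherever $w<1$. Then an initial inequality $v\le w$ is preserved.

Indeed, take $k>1+\omega(1/2)$ and a bounded interval of $\eta$. The function $e^{-k\eta}(v-w)/r$ vanishes for $r\to0$ and $r\to\infty$. If it is positive somewhere, it has a positive maximum, at which $v_j-w_j\le a_j(v-w)$. The difference of the real emission terms in $B$ is $(v_1-w_1)(1-v_2)+(v_2-w_2)(1-w_1)$, which is at most $(a_1+a_2)(v-w)$. So at the maximum
\begin{equation}
 k(v-w)\le\partial_\eta(v-w)\le[\omega(1/2)+1](v-w)\,,
\end{equation}
a contradiction. Only backward difference quotients in $\eta$ are needed here. In particular, the solution is unique. By scale invariance it is also non-decreasing in $r$.

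Let $u$ solve (\ref{evol}) with the same input and with $f$ replaced by $u-u^2$. We have $N-N^2\le f(N)\le N-N^2/2$, and $sB[N]\le B[sN]$ for $0\le s\le1$. Thus $N$ is a supersolution and $N/2$ a subsolution of the equation for $u$, and
\begin{equation}
 u\le N\le2u\,.
 \label{sandwich}
\end{equation}

Now let each dipole split at rate $d\mu$ and duplicate itself at rate $\kappa=0$ or $1$. For $\kappa=0$ this is Mueller's cascade~\cite{Mueller94}. In the variable $\ln r$ it is a branching L\'evy process, which needs no cut-off~\cite{BM}. Let $r_i$ be the sizes produced from a unit dipole in a rapidity interval $\eta$. The generating functional
\begin{equation}
 u(\eta,r)=1-\E\prod_i\left[1-u(0,rr_i)\right]
 \label{gen}
\end{equation}
solves $\partial_\eta u=B[u]+\kappa(u-u^2)$, and
\begin{equation}
 \E\sum_ir_i^{2\gamma}=e^{[\kappa+\omega(\gamma)]\eta}\,.
 \label{mean}
\end{equation}
At integer $\eta=n$, the points $V_i=\gamma_\kappa(c_\kappa n-\ln r_i^2)$ form a non-lattice branching random walk that never dies out.

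We use theorems of A\"{\i}d\'ekon~\cite{Aidekon} and Madaule~\cite{Madaule}, which allow infinitely many offspring. Put $X=\sum e^{-V_i}$ and $\tilde X=\sum(V_i)_+e^{-V_i}$ at $n=1$. The hypotheses are that $\E X=1$, that $\E\sum V_ie^{-V_i}=0$, and that $\sum V_i^2e^{-V_i}$, $X\ln_+^2X$ and $\tilde X\ln_+\tilde X$ have finite means. Then $Z=\lim_n\sum V_ie^{-V_i}$ is finite and positive, and $\hat V_i=V_i-\frac32\ln n$ has the following properties.

(i) $\min_i\hat V_i$ converges in law to a finite variable.

(ii) For $\beta>1$, $y\ge1$ and $n>1$, the probability that $\sum e^{-\beta\hat V_i}\ge e^{\beta y}$ is at most $C_\beta(1+y)e^{-y}$.

(iii) Jointly with $Z$, the points $\hat V_i+\ln Z$ converge in law on bounded intervals. The limit is independent of $Z$. It is a Poisson process of intensity ${\rm const}\times e^ydy$, with each point replaced by an independent copy of one random cluster.

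(iv) $1-\E\,e^{-sZ}\sim{\rm const}\times s\ln(1/s)$ for $s\to0$.

The first three hypotheses follow from (\ref{mean}) and its derivatives at $\gamma_\kappa$. For the other two, note that $M=e^{-[\kappa+\omega(\gamma)]\eta}\sum r_i^{2\gamma}$ is a purely discontinuous martingale. For $1<p\le2$, the Burkholder-Davis-Gundy inequality bounds $\E|M-1|^p$ by a constant times the mean sum of the $p$-th powers of its jumps. If $p\gamma<1$, this is finite, by (\ref{mean}) at $p\gamma$ and
\begin{equation}
 \int d\mu\,|a_1^{2\gamma}+a_2^{2\gamma}-1|^p<\infty\,.
 \label{lp}
\end{equation}
Since $\tilde X\le C\sum r_i^{2\gamma}$ for $\gamma<\gamma_\kappa$, both $X$ and $\tilde X$ have a moment of order $p>1$, which suffices.

In terms of $t_i=r_i^2e^{-m_\kappa(\eta)}$, properties (ii) and (i) give, for $0<\gamma<\gamma_\kappa<\gamma'<1$,
\begin{eqnarray}
 &&\sup_\eta\,\E\Big(\sum_it_i^{\gamma'}\Big)^{\gamma/\gamma'}<\infty\,,
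 \label{mom}\\
 &&P(s)\equiv\inf_\eta\,{\rm Prob}\big(\max_it_i\ge s\big)\to1\quad(s\to0)\,.
 \label{tight}
\end{eqnarray}
Between integer values of $\eta$, (\ref{mom}) follows from Jensen's inequality and (\ref{mean}). For (\ref{tight}), one follows the larger daughter at each splitting; its log-size is a L\'evy process and stays finite over a unit interval.

\medskip
\noindent 4. We can now prove (a). Suppose that $h(r^2q^2)\le u(0,r)\le C(r^2q^2)^{\gamma'}$ for some scale $q$, where $\gamma_\kappa<\gamma'<1$ and $h$ increases to 1. Put $t=r^2q^2e^{m_\kappa(\eta)}$. Keeping only the largest dipole in (\ref{gen}) gives
\begin{equation}
 u(\eta,r)\ge h(\sqrt t\,)\,P(1/\sqrt t\,)\,.
 \label{low}
\end{equation}
In the other direction, $1-\prod(1-u_i)\le\min(1,\sum u_i)$ and (\ref{mom}) give, for any $\gamma<\gamma_\kappa$,
\begin{equation}
 u(\eta,r)\le\E\Big(Ct^{\gamma'}\sum_it_i^{\gamma'}\Big)^{\gamma/\gamma'}\le C't^{\gamma}\,.
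 \label{up}
\end{equation}
These bounds have the same form as the hypothesis, with $q^2$ replaced by $q^2e^{m_\kappa(\eta)}$ and $\gamma'$ by $\gamma$. They have no other dependence on $\eta$.

Apply them with $\kappa=1$ over the interval $\ell$. Because $\gamma_1>\gamma_0$, we can choose $\gamma\in(\gamma_0,\gamma_1)$. The outcome is then steep enough to apply them again, with $\kappa=0$, over the interval $Y-\ell$. With (\ref{sandwich}), we find
\begin{equation}
 \tilde h(t)\le N(Y,r)\le C''t^{1/2},\quad t=r^2Q_0^2e^{m_1(\ell)+m_0(Y-\ell)}.
\end{equation}
Here $\tilde h$ increases to 1, and neither $\tilde h$ nor $C''$ depends on $\ell$ or $Y$. So $N=1/2$ is reached between two fixed values of $t$, which is (\ref{main}).

For (b), note that for $\eta>\ell$ the amplitude $N$ itself is given by (\ref{gen}) with $\kappa=0$. Its input obeys $N(\ell,r)\le Cr^{2\gamma'}$ with $\gamma'>\gamma_0$. By (\ref{mom}), dipoles with $t_i>1/\epsilon$ are absent with probability close to one. Those with $t_i<\epsilon$ change the product by at most $C\epsilon^{\gamma'-\gamma''}\sum t_i^{\gamma''}$, which is small in probability for $\gamma_0<\gamma''<\gamma'$. Hence (iii) determines the limit. Rescaling $r^2$ by $t$ shifts the points and multiplies the Poisson intensity by $t^{\gamma_0}$. The limit is therefore $U_0(Gt)$, where
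\begin{equation}
 U_\kappa(t)=1-\E\exp(-t^{\gamma_\kappa}Z)\,.
\end{equation}
By (a), $0<G<\infty$. The same argument gives a limit along $Y-\ell=n\Delta$ for every step $\Delta>0$. For a continuous function this implies convergence as $Y\to\infty$~\cite{Kingman}.

For (c), let $n\ge1$ be real. Convexity of $S\mapsto S^n$ makes $1-S^n$ a supersolution of (\ref{evol}), while $N(\eta,\sqrt n\,r)$ is a solution. By (\ref{input}) they are ordered at $\eta=0$. So $\Omega(\eta,\sqrt n\,r)\le n\,\Omega(\eta,r)$ for all $\eta$, that is,
\begin{equation}
 0\le\partial N/\partial\ln r^2\le f(N)\,.
 \label{slope}
\end{equation}
The solutions $N_L$ and $N_{L'}$ for two thicknesses agree at $\eta=\ell$. For $\ell<\eta<\ell'$, Eq.~(\ref{slope}) shows that $N_L(\eta,re^{(\eta-\ell)/2})$ is a subsolution of the equation for $N_{L'}$. Since $f(N)\le N$, the function $e^{\ell-\eta}N_{L'}$ is a subsolution of the equation for $N_L$. Beyond $\ell'$, we freeze both rescalings and compare under BK evolution. For all $Y\ge\ell'$ this gives
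\begin{equation}
 N_L\big(Y,r\sqrt{L'/L}\big)\le N_{L'}(Y,r)\le\frac{L'}{L}N_L(Y,r)\,.
\end{equation}
For $Y\to\infty$, the left inequality gives the lower bound in (\ref{window}). The right one gives the upper bound on letting $t\to0$ and using (iv).

For (d), the proof of (b) with $\kappa=1$ shows that $u$ tends to the profile $U_1$. Taking this limit in (\ref{gen}) for a step of fixed length, with (\ref{up}) as a dominating bound, shows that $U_1(r^2Q_0^2e^{c_1\eta})$ solves the $\kappa=1$ equation. Use $U_1(r^2Q_0^2)$ as the input of (\ref{evol}) with $\ell=\infty$. It obeys (\ref{input}) by Jensen's inequality. By (\ref{sandwich}), $\tilde N(\eta,r)=N(\eta,re^{-c_1\eta/2})$ stays between $\tilde N(0,r)$ and $2\tilde N(0,r)$. The lower bound and the comparison principle make $\tilde N$ non-decreasing in $\eta$, so it has a limit $W(r)$.

Eq.~(\ref{slope}) allows us to pass to the limit in the $\eta$-integrated equation. Thus $W(re^{c_1\eta/2})$ solves (\ref{evol}) for $\eta<\ell$. Since $W\le Cr^{2\gamma}$ for all $\gamma<\gamma_1$, the proof of (b) applies to the input $W$. The thickness now only rescales $r^2$ by $e^{c_1\ell}$ and shortens the BK evolution by $\ell$. Hence $G\propto e^{(c_1-c_0)\ell}$, as claimed.

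\medskip
\noindent 5. How much of this depends on the form of (\ref{evol})? For $\eta<\ell$, replace $N_1+N_2-N_1N_2$ by $T$ and $f(N)$ by $D$. These may be any functionals of $N$ such that, for some constant $K\ge1$,
\begin{eqnarray}
 &&T\ge\max(N_1,\,N_2,\,N_1+N_2-KN_1N_2)\,,\nonumber\\
 &&T\le N_1+N_2-N_1N_2/K\,,\nonumber\\
 &&N-KN^2\le D\le N-N^2/K\,.
 \label{class}
\end{eqnarray}
So the strength of double scattering is arbitrary within a factor $K$. For any solution in the class of Sec.~3, substitution shows that $N/K$ is a subsolution and $\min(1,KN)$ a supersolution of the equation for $u$. Then $u/K\le N\le Ku$, and (\ref{main}) holds with $\qs$ defined at any level below $1/K$.

Impact parameter dependence, which was expected in~\cite{ASW} to enhance the $A$-dependence, does not change (\ref{main}) either. We show this for $D=N-N^2$. Let each dipole carry its position, and let it duplicate at rate $\theta(\ell({\bf b})-\eta)$, where ${\bf b}$ is its center and $\eta$ runs from $Y$ down to $0$. Let the input equal $N(0,r)$ where $L({\bf b})\ge\tau_0$, and be smaller elsewhere. The generating functional then solves the ${\bf b}$-dependent equation. Take a large spherical nucleus, $Y\ge\ell({\bf 0})$, and a fixed ratio $|{\bf b}|/R_A<1$. Raising $L$ everywhere to its central value only increases $N$ and changes $\ell({\bf b})$ by $O(1)$. This gives the upper bound on the local saturation scale.

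For the lower bound we need the radius $\rho(\eta)$ covered by the cascade of a unit dipole. Each new endpoint lies at a distance $r\min(a_1,a_2)$ from an old one. So $\rho(1)$ is at most 1 plus the sum of these distances. This sum has moments of all orders $p<2$, by the martingale estimate used for (\ref{lp}) with $\gamma=1/2$. Between $\eta=j$ and $j+1$, the radius grows by at most $[\sum_i(r_i\rho_i)^{2\gamma'}]^{1/(2\gamma')}$, where the $\rho_i$ are independent copies of $\rho(1)$. By Jensen's inequality and (\ref{mom}) with $\gamma=1/2$, the mean of this is at most $Ce^{m_\kappa(j)/2}$. Summing over $j$,
\begin{equation}
 \E\,\rho(\eta)\le C\,e^{m_\kappa(\eta)/2}\,.
\end{equation}
The two uses of (\ref{low}) involve only the largest dipole of the $\kappa=0$ cascade and its $\kappa=1$ descendants. At fixed $t$, these stay within a distance $d/Q_0$ of ${\bf b}$ with a probability that tends to one for large $d$, uniformly in $\ell$ and $Y$. In a large nucleus, $\ell\ge\ell({\bf b})-1$ throughout that region. So the lower bound for a uniform target with $\ell=\ell({\bf b})-1$ applies, up to an arbitrarily small loss in $N$.

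\medskip
\noindent 6. We turn to the three collision systems related in~\cite{ASW}, treating each impact parameter separately. A spherical nucleus has $L=2R_A\xi$, with $\xi=(1-b^2/R_A^2)^{1/2}$. For the input (d), the dipole cross section at large $Y$ is
\begin{equation}
 \frac{\sigma^A_{\rm dip}}{2\pi R_A^2}=\int_0^12\xi\,d\xi\;
 U_0\big(\xi^{1/\delta}G(2R_A)\,t\big)\,,
\end{equation}
apart from a rim of relative area $(\tau_0/2R_A)^2$. For massless quarks, the photon wave function introduces no scale other than $Q$. So $\sigma^{\gamma^*A}/\pi R_A^2$ is one function of $Q^2/\qsa^2$ for all nuclei, with the $A$-dependence postulated in (\ref{asw}). For the inputs of Sec.~2, Eq.~(\ref{window}) places it between two $A$-independent curves, obtained by replacing $\xi^{1/\delta}$ by $\xi^{1/\gamma_0}$ and by $\xi$.

For nucleus-nucleus collisions, Ref.~\cite{ASW} takes the mid-rapidity multiplicity proportional to $\qsa^2\pi R_A^2$. With this additional, heuristic assumption, the multiplicity per participant grows as $N_{\rm part}^{\alpha-1/3}$. Eq.~(\ref{numbers}) gives the exponent $0.112$. The fit (\ref{asw}) gives $0.089\pm0.011$, and $\alpha=1/3$ gives zero.

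Forward proton-nucleus collisions probe the amplitude per nucleon at small $t$. For the input (d), it behaves by (b) and (iv) as $L^{\gamma_0/\delta-1}\propto A^{-0.054}$. The asymptotic suppression is thus much weaker than the standard $A^{(\gamma_0-1)/3}=A^{-0.124}$~\cite{Mueller03}.

\medskip
\noindent 7. Let us compare with earlier work. The fixed-coupling result $\alpha=1/3$ of~\cite{Mueller03} explicitly neglects $\ln A^{1/3}$ in the rapidity interval. Eq.~(\ref{weak}) shows that this interval contributes $2\sqrt{\ab}\ln A^{1/3}$ to $\ln\qs^2$. The dilatation argument of~\cite{AAMSW} starts all nuclei at a common $x$, with the $A$-dependence supplied as an input. Recent analyses still do so~\cite{Dai}. A growth faster than $A^{1/3}$ was obtained in~\cite{KLV} from scaling violations of a fitted gluon distribution. That mechanism involves related collinear logarithms, but it does not express $\alpha$ through $\lambda$.

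The double logarithms from gluons inside a medium were found and resummed in~\cite{LMW,Iancu}. The closest work is that of Caucal and Mehtar-Tani~\cite{CMT1,CMT2}. Using a traveling wave ansatz with an absorptive boundary, they obtained the speed $c_1$ and the logarithm in $m_1$ for momentum broadening. They also proposed their solution as an initial condition for the BK equation. The function $m_0$ and the approach of BK solutions to a scaling form are due to~\cite{MT}.

We have carried out the evolution through both stages and controlled it uniformly, which gives the law (\ref{delta}) at fixed $x$. The speed $c_1$ alone is not the nuclear exponent, since it compares targets at different $x\propto1/L$. At $\lambda=0.288$ it would even violate (\ref{window}), as $1.624>1/\gamma_0=1.594$. The relation of the BK equation to the largest dipoles in a cascade is reviewed in~\cite{Munier}. Sums of two logarithmic delays like (\ref{main}) are known for branching random walks whose law changes in time~\cite{FZ}.

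\medskip
\noindent 8. In summary, lifetime-ordered evolution determines the nuclear exponent that was a fit parameter in~\cite{ASW}. It fixes $\alpha$ in terms of $\lambda$, and the measured $\lambda$ leads to a value close to the fitted one.

The numerical agreement is less firm than the formula. The effective coupling used in (\ref{numbers}) is well below the physical one and stands in for higher orders. The next-to-leading kernel changes the $O(\ab)$ term in (\ref{weak})~\cite{CMT2}. Running coupling, which we have not treated, is expected to weaken the $A$-dependence at very high energy~\cite{Mueller03}. Real nuclei also have $\ell$ of only a few units, so the logarithm in (\ref{fact}) matters. At such sizes we have established the pure power for the input (d), and only the bounds (\ref{window}) for the other inputs. A quantitative test therefore requires comparing solutions of (\ref{evol}) directly with nuclear structure functions. Such a comparison needs no $A$-dependent parameter beyond the nuclear density profile.

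\end{document}
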